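# The pattern 1010 and the hyperbola: short proofs of Kenyon's theorems on patterns in sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon showed that a long binary sequence with a fraction $\rho$ of ones has $1010$-density at most $12e^{-2}\rho^2(1-\rho)^2$ in the limit, and he found the unique optimal limit shape. We derive the bound, the shape and its uniqueness from one identity, with no calculus of variations. We also give short, self-contained proofs of his theorems on two-pattern feasible regions and on the patterns $1^k0$. The finite form of the identity determines the optimal 52-card deck for his BRBR game.

## 1. Introduction

Let $\Omega$ be the set of measurable functions $f:[0,1]\to[0,1]$, identified when equal almost everywhere. These are the limits of binary sequences. The density in $f$ of a binary word $w=w_1\cdots w_\ell$ is
$$\rho_w(f)=\ell!\int_{0<x_1<\dots<x_\ell<1}\ \prod_{i:\,w_i=1}f(x_i)\prod_{i:\,w_i=0}\bigl(1-f(x_i)\bigr)\,dx_1\cdots dx_\ell .$$
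Throughout, $F(x)=\int_0^xf$ and $\rho=\rho_1(f)=F(1)$. Our main subject is the following result of Kenyon.

**Theorem 1** ([K, Theorem 4.2]). *For fixed $\rho$, the maximum of $\rho_{1010}$ is $12e^{-2}\rho^2(1-\rho)^2$. The unique maximizer is*
$$f(x)=\begin{cases}1,&x<\rho/e,\\[3pt] \dfrac12\left(1+\dfrac{\sqrt e\,(x+\rho-1)}{\sqrt{4\rho(1-\rho)+e(x+\rho-1)^2}}\right),&\rho/e<x<1-(1-\rho)/e,\\[9pt] 0,&x>1-(1-\rho)/e.\end{cases}$$

**Previous work.** Menon and Singh [MS] treat the maximum number of occurrences of patterns with at most three runs. Bruda [B] gives upper bounds for general patterns in terms of runs. The only proof of Theorem 1 that I know is Kenyon's. He passes to a quadratic functional on probability measures and perturbs by derivatives of delta functions to obtain an Euler–Lagrange equation. A second perturbation treats gaps in the support, and a symmetry argument introduces an atom. Finally he optimizes over the resulting family.

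**What is new.**

- Section 2 proves Theorem 1 through the exact identity (4). The idea is that, for a Young diagram $D$ of given area, maximizing the $1010$-density means minimizing the *linear* quantity $\iint_D uv$. The best diagram is therefore the region under a hyperbola. We need no existence or regularity argument for a maximizer, and no discussion of gaps or atoms.
- Sections 3 and 4 prove the other two principal results of [K], Theorems 4.1 and 6.1. For the latter, one convex function replaces the Euler–Lagrange calculation and the properness argument, and no determinant has to be computed.
- Section 5 finds the optimal 52-card deck and proves that it is unique. In [K] the optimum is only conjectured.

**Borrowed ideas.** The Young diagram of a word and the use of the inverse of $F$ appear in [K]. So does a finite form of the shuffle relation behind (3), in [K, Section 3], although it is not used there for optimization. The comparison in Step 3 below is the bathtub principle [LL, Theorem 1.14]. Section 4 uses the standard dual method for maximum-entropy problems [MP, BL]. No result of these works is assumed.

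## 2. Proof of Theorem 1

If $\rho\in\{0,1\}$, then $f$ is constant and there is nothing to prove. Fix $0<\rho<1$.

**Step 1: the diagram of $f$.** Put $G(x)=\int_x^1(1-f)$, so that $F(x)-G(x)=x+\rho-1$. For $u,v\in(0,1)$ define the quantiles
$$X(u)=\min\{x:F(x)=\rho u\},\qquad Y(v)=\min\{x:G(x)=(1-\rho)v\}.$$
Then $X$ increases and $Y$ decreases. For uniform $U,V\in(0,1)$, the points $X(U)$ and $Y(V)$ have densities $f/\rho$ and $(1-f)/(1-\rho)$. The *diagram* of $f$ is
$$D=\{(u,v)\in(0,1)^2:X(u)<Y(v)\}.$$
It is the region $v<h(u)$ under the nonincreasing function $h(u)=G(X(u))/(1-\rho)$. Evaluating $F-G$ at $X(u)$ gives
$$X(u)=\rho u+(1-\rho)(1-h(u)).\tag{1}$$
Thus $D$, up to a null set, determines the law of $X(U)$, and hence $f$.

Conversely, every nonincreasing $h:(0,1)\to[0,1]$ occurs, up to a null set. Indeed, the right side of (1) increases at rate at least $\rho$. So it is almost everywhere the quantile function of a law on $[0,1]$ with density at most $1/\rho$, and we take $f$ to be $\rho$ times that density.

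**Step 2: counting.** Take independent uniform variables $U_1,\dots,U_m,V_1,\dots,V_n$. Write a $1$ at each point $X_i=X(U_i)$ and a $0$ at each point $Y_j=Y(V_j)$. Let $P(w)$ be the probability that these letters, read from left to right, spell $w$. A word $w$ with $m$ ones and $n$ zeros comes from $m!\,n!$ equally likely orderings of the points, so
$$\rho_w(f)=\binom{m+n}{m}\rho^m(1-\rho)^n\,P(w).\tag{2}$$

Let $m=n=2$. The event $\{X_1<Y_1,\ X_2<Y_2\}$ has probability $|D|^2$, where $|D|$ is the area of $D$. It consists of all four orderings that spell $1100$ and two of the four that spell $1010$. Hence
$$|D|^2=P(1100)+\tfrac12P(1010).$$
The word is $1100$ exactly when the point $(\max(U_1,U_2),\max(V_1,V_2))$ lies in $D$, and this point has density $4uv$. Therefore
$$\rho_{1010}(f)=12\rho^2(1-\rho)^2J(D),\qquad J(D):=|D|^2-\iint_D4uv\,du\,dv.\tag{3}$$

**Step 3: comparison with a hyperbola.** For $0\le c\le1$ let $D_c=\{(u,v)\in(0,1)^2:uv<c\}$. This is the diagram with $h(u)=\min(1,c/u)$. With $0\log 0=0$,
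$$|D_c|=c-c\log c,\qquad \iint_{D_c}4uv\,du\,dv=c^2-2c^2\log c,$$
so $J(D_c)=(c\log c)^2$.

By continuity we can choose $c$ with $|D_c|=|D|$. Since the areas agree,
$$J(D_c)-J(D)=4\iint(uv-c)(\mathbf 1_D-\mathbf 1_{D_c})\,du\,dv.$$
The factor $uv-c$ is negative exactly on $D_c$. Hence
$$\boxed{\,J(D)=(c\log c)^2-4\iint_{D\triangle D_c}|uv-c|\,du\,dv.\,}\tag{4}$$
On $[0,1]$ we have $|c\log c|\le1/e$, with equality only at $c=1/e$. So $J(D)\le e^{-2}$, with equality if and only if $D=D_{1/e}$ up to a null set. By Step 1, exactly one $f$ has this diagram.

**Step 4: reading off $f$.** Put $h(u)=\min(1,1/(eu))$ in (1).

- As $u$ runs over $(0,1/e)$, the point $x=X(u)=\rho u$ runs over $(0,\rho/e)$. Here $F(x)=x$, so $f=1$.
- As $u$ runs over $(1/e,1)$, the point $x=X(u)$ runs over $(\rho/e,\,1-(1-\rho)/e)$. Here $FG=\rho u\,(1-\rho)h(u)=\rho(1-\rho)/e$. Since $F-G=x+\rho-1$,
$$2F(x)=x+\rho-1+\sqrt{(x+\rho-1)^2+4\rho(1-\rho)/e}.$$
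Differentiating gives the stated formula.
- Larger $x$ lie beyond the range of $X$, so there $f=0$. ∎

## 3. The feasible interval for an arbitrary pattern

**Theorem 2** ([K, Theorem 4.1]). *Let $w$ have $m\ge1$ ones and $n\ge1$ zeros. For fixed $\rho$, the values of $\rho_w$ form the interval $[0,C_w\rho^m(1-\rho)^n]$, where $C_w$ does not depend on $\rho$.*

(For a constant word, $\rho_w$ is just $\rho^m$ or $(1-\rho)^n$.)

*Proof.* We may assume $0<\rho<1$. The random word of Step 2 is determined by which of the $mn$ points $(U_i,V_j)$ lie in $D$. So $P(w)=P_h(w)$ depends only on $h$, not on $\rho$, and
$$|P_h(w)-P_{\tilde h}(w)|\le mn\,\|h-\tilde h\|_{L^1}.$$
The nonincreasing functions $(0,1)\to[0,1]$ form a convex set, which is compact in $L^1$ by Helly's selection theorem. So the values $P_h(w)$ form a compact interval. This interval contains $0$, because $h\equiv1$ produces only the word $1^m0^n$ and $h\equiv0$ produces only $0^n1^m$. Now apply (2). ∎

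## 4. The patterns $0,10,\dots,1^k0$

Fix $k$, and put
$$\delta(f)=\bigl(\rho_0(f),\rho_{10}(f),\dots,\rho_{1^k0}(f)\bigr),\qquad E=\delta(\Omega)\subset[0,1]^{k+1}.$$
The set $E$ is compact, since by (2) it is a continuous image of the compact set of pairs $(\rho,h)$. The entropy of $f$ is
$$\operatorname{Ent}(f)=\int_0^1S(f(x))\,dx,\qquad S(a)=-a\log a-(1-a)\log(1-a).$$

All polynomials in this section are real and of degree at most $k$. Let $\mathcal P\cong(-\infty,0)\times\mathbb R^k$ be the set of polynomials $p$ with $p(0)<0$. For $p\in\mathcal P$, let $z$ be its first positive zero, or $z=\infty$ if there is none. Put
$$H_p(y)=\int_0^y\frac{ds}{1-e^{p(s)}}\qquad(0\le y<z).$$
The integrand exceeds $1$, and it is not integrable at a finite $z$. So $H_p$ is an increasing bijection $[0,z)\to[0,\infty)$. Let $F_p$ be its inverse, restricted to $[0,1]$, and let
$$f_p=F_p'=1-e^{p(F_p)}\in\Omega,\qquad \Phi(p)=\delta(f_p).$$

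**Theorem 3** ([K, Theorem 6.1]).

1. *$f_p$ is the unique entropy maximizer among all $f$ with $\delta(f)=\Phi(p)$.*
2. *$\Phi$ is a homeomorphism from $\mathcal P$ onto the interior of $E$.*
3. *If $\delta(f)\in\partial E$, then $f$ is a $\{0,1\}$-valued step function with at most $k/2+1$ intervals of value $0$. If there are exactly $k/2+1$, then the first and last steps have value $0$.*

(The statement in [K] writes $\mathbb R_-\times\mathbb R^{k-1}$ for $\mathcal P$. Its proof uses $k+1$ coefficients, as we do.)

*Proof.* For $\delta=(\delta_0,\dots,\delta_k)$, write $\rho=1-\delta_0$. Let $L_\delta$ be the linear functional on polynomials with $L_\delta(y^j)=\delta_j/(j+1)$. Integrating out the $j$ ones gives $\rho_{1^j0}(f)=(j+1)\int_0^1F^j(1-f)$. So if $\delta=\delta(f)$, then
$$L_\delta(q)=\int_0^1q(F(x))\,(1-f(x))\,dx\quad\text{for every polynomial }q.\tag{5}$$

For $0<\rho<1$, the substitution $x=H_p(y)$ shows that $\Phi(p)=\delta$ if and only if
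$$p<0\text{ on }[0,\rho]\qquad\text{and}\qquad\int_0^\rho\frac{y^j\,dy}{e^{-p(y)}-1}=L_\delta(y^j)\quad(0\le j\le k).\tag{6}$$
Here the equation for $j=0$ says that $H_p(\rho)=1$, that is, $F_p(1)=\rho$. The equations in (6) are the critical-point equations of the convex function
$$\Psi_\delta(p)=-L_\delta(p)-\int_0^\rho\log\bigl(1-e^{p(y)}\bigr)\,dy.$$

**Entropy.** Suppose $\delta(f)=\Phi(p)=\delta$. For $a\in[0,1]$ and $b\in(0,1)$, Gibbs' inequality says that
$$S(a)\le-a\log b-(1-a)\log(1-b),$$
with equality exactly when $a=b$. Take $a=f(x)$ and $b=1-e^{p(F(x))}$, and integrate. By (5) and the substitution $y=F(x)$,
$$\operatorname{Ent}(f)\le\Psi_\delta(p).$$
Equality holds exactly when $F'=1-e^{p(F)}$ almost everywhere. This means $H_p(F(x))=x$, that is, $f=f_p$. This proves part 1. Since $f_p$ determines $p$, it also proves that $\Phi$ is injective.

**Continuity.** The map $\Phi$ is continuous, because the solution of $F'=1-e^{p(F)}$, $F(0)=0$, depends continuously on $p$. The Jacobian matrix of (6) in the coefficients of $p$ is the Gram matrix of $1,y,\dots,y^k$ for the positive weight $e^{-p}/(e^{-p}-1)^2$ on $[0,\rho]$, so it is invertible. By the implicit function theorem, $\Phi(\mathcal P)$ is open and $\Phi^{-1}$ is continuous.

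**Interior and boundary.** Let $\delta=\delta(f)$. Parts 2 and 3 will follow from this alternative: either $\delta\in\Phi(\mathcal P)$, or $\delta\in\partial E$ and $f$ has the form in part 3.

If $\rho\in\{0,1\}$, the second possibility plainly holds. Otherwise let $K$ be the closed cone of polynomials that are $\le0$ on $[0,\rho]$. By (5), $L_\delta\le0$ on $K$.

*Case A: $L_\delta(q)=0$ for some nonzero $q\in K$.* Since $L_\delta(1)=\delta_0>0$, the polynomial $q$ is not constant. So an arbitrarily small change in some $\delta_j$ with $j\ge1$ makes $L_\delta(q)$ positive while keeping $\rho$ fixed. By (5), the changed vector lies outside $E$. Hence $\delta\in\partial E$.

Also by (5), $f=1$ almost everywhere outside the sets $F^{-1}(y)$, where $y$ runs over the roots of $q$ in $[0,\rho]$. Each of these sets is a point, or an interval on which $f=0$ almost everywhere. Suppose that $r$ of them are intervals, and that $s\le2$ of those come from $y\in\{0,\rho\}$. Roots in $(0,\rho)$ are at least double, so $2(r-s)+s\le k$. Thus $r\le k/2+1$. Equality forces $s=2$, which means that the first and last steps have value $0$.

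*Case B: $L_\delta<0$ on $K\setminus\{0\}$.* Fix a norm on polynomials. By compactness of the unit sphere, there is $\varepsilon>0$ with
$$\Psi_\delta(q)\ge-L_\delta(q)\ge\varepsilon\|q\|\qquad(q\in K).$$
The function $\Psi_\delta:K\to[0,\infty]$ is finite at $q=-1$, and it is lower semicontinuous by Fatou's lemma. So it attains a finite minimum at some $p\in K$.

For $t>0$, the inequality $\Psi_\delta(p-t)\ge\Psi_\delta(p)$ and the concavity of $t\mapsto\log(1-e^{p-t})$ give
$$\delta_0\ \ge\ \int_0^\rho\frac{\log(1-e^{p-t})-\log(1-e^{p})}{t}\,dy\ \ge\ \int_0^\rho\frac{dy}{e^{t-p}-1}.$$
Letting $t\downarrow0$ shows that $1/(e^{-p}-1)$ is integrable on $[0,\rho]$. Near a zero $y_0$ of $p$ we would have $e^{-p(y)}-1=O(|y-y_0|)$, which contradicts integrability. So $p<0$ on $[0,\rho]$. Thus $p$ is an interior point of $K$, and the gradient of $\Psi_\delta$ vanishes there. This is (6), so $\delta=\Phi(p)$. ∎

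## 5. Finite words and the 52-card deck

This section is an application and is not needed for the proofs above.

Consider a word with $a\ge1$ ones and $b\ge1$ zeros, and let $N$ be the number of its subsequences equal to $1010$. Number the ones from the left and the zeros from the right. The word is encoded by the Young diagram
$$\lambda=\{(i,j):\text{the $i$th one precedes the $j$th zero}\}.$$
A cell $(i,j)\in\lambda$ is the coordinatewise maximum of exactly $\omega(i,j)=(2i-1)(2j-1)$ ordered pairs of cells. The ordered pairs of cells of $\lambda$ whose maximum lies outside $\lambda$ are the occurrences of $1010$, each counted twice. So
$$2N=|\lambda|^2-\sum_\lambda\omega=(ab)^2J(D),\tag{7}$$
where $D$ is $\lambda$ with the $a\times b$ box rescaled to the unit square. By (4), every finite word satisfies
$$N\le \frac{a^2b^2}{2e^2}.$$

Kenyon's BRBR game asks for the maximum of $N/\binom{52}{4}$ when $a=b=26$. He reports a conjecturally optimal value of about $0.114$.

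**Theorem 4.** *For $a=b=26$, the maximum of $N$ is $30877$. It is attained only by the word*
$$1^{10}(001)^4(01)^4(011)^4\,0^{10}.$$
*The optimal winning probability is therefore $30877/270725=0.11405\ldots$*

*Proof.* The diagram of this word is $\lambda^*=\{(i,j)\in\{1,\dots,26\}^2:\omega(i,j)<996\}$. Its column heights are $26$ (ten times), followed by
$$24,22,20,18,17,16,15,14,13,13,12,12,11,11,10,10.$$
A column $i$ of height $s$ contributes $(2i-1)s^2$ to $\sum\omega$. This gives $|\lambda^*|=498$ and $\sum_{\lambda^*}\omega=186250$, so $2N(\lambda^*)=61754$.

Suppose $N(\lambda)\ge N(\lambda^*)$, and choose $c$ with $676|D_c|=|\lambda|$. By (4) and (7),
$$676\,|c\log c|\ge\sqrt{61754}>248.5.$$
The left side increases up to $c=1/e$ and then decreases. It is less than $248.4$ at $c=0.35$ and at $c=0.39$. So $0.35<c<0.39$, which gives $484.9<|\lambda|<511.9$. Thus $d=|\lambda|-498$ satisfies $|d|\le13$.

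Since $996=2\cdot498$, equation (7) gives
$$2N(\lambda)-2N(\lambda^*)=d^2-\sum_{\lambda\triangle\lambda^*}|\omega-996|.\tag{8}$$
Up to the order of the factors, the values of $\omega$ at distance less than $27$ from $996$ are
$$25\cdot39,\quad21\cdot47,\quad23\cdot43,\quad27\cdot37,\quad29\cdot35.$$
So the sorted distances $|\omega-996|$ begin $7,7,9,9,21,21$ inside $\lambda^*$ and $3,3,19,19$ outside it. All later distances are at least $27$. In both lists, the $r$th term is at least $2r-1$ for $r\le13$, with strict inequality for $r=1$.

The set $\lambda\triangle\lambda^*$ contains at least $|d|$ cells from one of the two lists. If $d\ne0$, the sum in (8) therefore exceeds $1+3+\dots+(2|d|-1)=d^2$, a contradiction. So $d=0$, and (8) forces $\lambda=\lambda^*$. ∎
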